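# Prime Fields of Size 2N/3 Suffice for Linear Network Multicast

Claude

*Autonomous unpublished manuscript*

**Abstract.** A solvable multicast network with $N$ receivers has a linear solution over every field with at least $N$ elements. This has been the best general bound on the field size since the first polynomial-time code constructions. We show that it is not tight, even asymptotically. Every solvable acyclic multicast network with $N$ receivers has a scalar linear solution over every prime field of size at least $(2N+16)/3$, whatever its rate and topology. Over an arbitrary field of size $q\ge 23$, up to $q+\sqrt q-2$ receivers can always be served. Both results come from a theorem on the simultaneous nonvanishing of minors of a matrix whose entries are zeros and distinct indeterminates. Its proof uses the classical bounds on blocking sets to propagate an obstruction from one coding coefficient to its neighbors, until a contradiction is reached.

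**Index Terms.** Network coding, multicast, field size, matrix completion, blocking sets.

## I. Introduction

Ahlswede *et al.* [1] proved that a source can multicast to several sinks at the smallest of their maximum flow values if the intermediate nodes are allowed to code. Li, Yeung and Cai [2] showed that linear codes over a sufficiently large finite field achieve this rate. Koetter and Médard [3] expressed the existence of such a code as the nonvanishing of a product of determinants, one for each sink. It is then natural to ask how large the field must be.

### A. The Field Size Problem

Let $N$ be the number of sinks and $q$ the field size. The algorithm of Jaggi *et al.* [4] finds a linear solution whenever $q\ge N$. Ho *et al.* [5], and Harvey, Karger and Murota [6], obtained the condition $q>N$ by algebraic methods. These bounds rest on the same observation: when the coding coefficients are chosen one at a time, each sink forbids at most one value of the next coefficient.

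In the other direction, Rasala Lehman and Lehman [7] and Feder, Ron and Tavory [8] gave networks that need a field of size about $\sqrt{2N}$. Fragouli and Soljanin [9] showed that this order suffices at rate two. For general rates, narrowing the gap is a well-known open problem (see [10], [11]). To our knowledge, it was not known whether $N$ can be replaced by $cN$ for any constant $c<1$.

The difficulty is that the argument behind the bound $N$ cannot be improved in the generality in which it applies. Harvey, Karger and Yekhanin [12] showed that simultaneous completion of general mixed matrices becomes NP-hard as soon as the field is too small for the greedy method. A better bound must therefore use a special property of the determinants that come from a network.

### B. Paper Outline

We prove that the bound $N$ is not asymptotically tight: every prime field of size at least $(2N+16)/3$ suffices. We do not determine the order of growth of the optimal bound.

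Two properties of network determinants are used. First, they are minors of one common matrix, so two coefficients in the same row or column enter all of them linearly. The forbidden pairs of values then form lines in a plane, and the theorems of Bruen [13] and Blokhuis [14] apply. Second, the matrix contains no nonzero constants.

Several standard ideas also appear. The matrix formulation follows [3], [5]. The use of a minimal counterexample resembles proofs of Brooks' theorem on graph coloring. We fix variables one at a time while preserving a rank condition, as in [4], or a distance condition, as in [15]. One lemma is an elementary statement of the proximity-gap type studied in [16], and we prove it directly.

Section II formulates the problem and reduces it to one about minors. Section III states the new bounds. Section IV proves them, apart from one lemma whose proof occupies Section V. Section VI discusses what remains open.

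## II. The Multicast Field Size Problem

### A. Problem Formulation

Let $\mathcal G=(\mathcal V,\mathcal E)$ be a directed acyclic graph, possibly with parallel edges, with a source node $s$ that has no incoming edges. Each edge carries one symbol of $\mathbb F_q$. The message consists of $\omega$ symbols, which we place on a set $\mathcal E_0$ of $\omega$ imaginary edges entering $s$. Write $\bar{\mathcal E}=\mathcal E_0\cup\mathcal E$.

A *linear network code* specifies a local encoding kernel $k_{d,e}\in\mathbb F_q$ for each pair of edges with $\mathrm{head}(d)=\mathrm{tail}(e)$. The symbol on $e\in\mathcal E$ is
$$U_e=\sum_d k_{d,e}U_d .$$

We allow link failures, as in [3], since they cost nothing extra. A *receiver* is a pair $(t,\Phi)$, where $t\ne s$ is a node and $\Phi\subset\mathcal E$ is a set of failed edges, which carry the symbol $0$. Ordinary multicast is the case $\Phi=\emptyset$. The receiver is *feasible* if there are $\omega$ edge-disjoint paths from $s$ to $t$ that avoid $\Phi$. A code is a *solution* for a list of receivers if, for each $(t,\Phi)$ in the list, the symbols entering $t$ determine the message when $\Phi$ fails.

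### B. Reduction to Minors

**Definition 1.** A matrix is *generic* if each entry is either zero or a variable, and no variable occurs twice. Two distinct variables are *adjacent* if they lie in the same row or the same column.

Minors are regarded as polynomials over $\mathbb F_q$, and the empty minor equals $1$.

**Lemma 1.** *Given $N$ feasible receivers, there are $N+1$ nonzero minors of a generic matrix such that any assignment in $\mathbb F_q$ making all of them nonzero yields a solution over $\mathbb F_q$.*

*Proof.* Let $X$ have rows $\bar{\mathcal E}$ and columns $\mathcal E$. Put a variable $\xi_e$ in position $(e,e)$, a variable $\xi_{d,e}$ in position $(d,e)$ whenever $\mathrm{head}(d)=\mathrm{tail}(e)$, and zero elsewhere. Since $\mathcal G$ is acyclic, the minor on rows $\mathcal E$ is $\prod_e\xi_e$. This is the first minor. When it is nonzero, define $k_{d,e}=-\xi_{d,e}/\xi_e$.

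For a receiver $(t,\Phi)$, fix $\omega$ edge-disjoint paths avoiding $\Phi$, and let $T$ be the set of their last edges. When $\Phi$ fails, the possible symbol vectors $(U_d)_{d\notin\Phi}$ form the left kernel of the submatrix with rows $\bar{\mathcal E}\setminus\Phi$ and columns $\mathcal E\setminus\Phi$. Hence the symbols on $T$ determine the message if and only if the square submatrix with rows $\bar{\mathcal E}\setminus(\Phi\cup T)$ and columns $\mathcal E\setminus\Phi$ is nonsingular. Its determinant is a nonzero polynomial, because routing along the chosen paths makes it nonzero. ∎

### C. Existing Results

Let $\sigma(q)$ be the least size of a set of lines that covers all points of the projective plane $\mathrm{PG}(2,q)$ but does not contain all $q+1$ lines through any point. By duality, this is the least size of a nontrivial blocking set.

**Theorem 2** (Bruen [13], Blokhuis [14]). *For every prime power $q>2$, we have $\sigma(q)\ge q+\sqrt q+1$. For every odd prime $q$, we have $\sigma(q)\ge 3(q+1)/2$.*

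We also use the following standard fact. A nonzero polynomial of degree $d$ in a variable $z$ becomes the zero polynomial under at most $d$ substitutions $z=c$. Consequently, a nonzero polynomial of degree less than $q$ in each variable is nonzero at some point over $\mathbb F_q$.

## III. Refined Bounds on the Field Size

**Theorem 3.** *Let $P_1,\dots,P_n$ be nonzero minors of a generic matrix. If*
$$n\le \tfrac32q-7\quad\text{and}\quad n\le\sigma(q)-2, \tag{1}$$
*then some assignment in $\mathbb F_q$ makes all of $P_1,\dots,P_n$ nonzero.*

**Remark.** The hypothesis on the polynomials cannot be weakened to having degree at most one in each variable. The $q$ polynomials $x-c$, $c\in\mathbb F_q$, show this. Restricting the coefficients to $\pm1$ does not help either. The product $\prod_{i<j}(x_i-x_j)$ in $q+1$ variables vanishes everywhere, and an edge coloring of the complete graph splits it into at most $q+1$ such polynomials.

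**Theorem 4.** *Every acyclic network with $N$ feasible receivers has a scalar linear solution over $\mathbb F_q$ in each of the following cases:*

1. *$q$ is a prime and $q\ge (2N+16)/3$;*
2. *$q\ge23$ is a prime power and $N\le q+\sqrt q-2$.*

*In particular, a field of size $(\tfrac23+o(1))N$ always suffices.*

*Proof.* Apply Lemma 1 and Theorem 3 with $n=N+1$. In the first case $n\le\frac32q-7$. In the second case $n\le q+\sqrt q-1$, which is at most $\frac32q-7$ for $q\ge23$. In both cases Theorem 2 gives $n\le\sigma(q)-2$. The last assertion follows from the prime number theorem. ∎

**Remark.** A network that is solvable over one field need not be solvable over a larger one [11]. Theorem 4 holds for every field in the stated ranges.

## IV. Obstructions and the Proof of Theorem 3

We first describe the argument informally. In a minimal counterexample, we can fix all variables but one, say $x$, so that each of the $q$ values of $x$ is forbidden by some minor. Thus the nonconstant polynomials in the span of $1$ and $x$ all divide the product of the minors.

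We then release an adjacent variable. By Theorem 2, the obstruction survives only if it again comes from a two-dimensional space of polynomials, now in more variables. We repeat this until no released variable changes the space. At that point the fixed values no longer affect the relevant factors, so their coefficients are $\pm1$ up to a scalar. A two-dimensional space cannot supply enough such factors.

### A. Pencils

A polynomial is *multi-affine* if it has degree at most one in each variable. Its irreducible factors then have pairwise disjoint sets of variables. If a multi-affine polynomial $C$ contains the variable $x$, we write $C_x$ for its irreducible factor containing $x$, which is unique up to a scalar.

Minors are multi-affine, and none of their monomials contains two adjacent variables. Both properties persist when some variables are given values.

**Definition 2.** A *pencil* $\mathcal P$ is a two-dimensional $\mathbb F_q$-space spanned by two coprime multi-affine polynomials $A$ and $B$. Its *members* are its $q+1$ nonzero elements up to scalars. Its *variables* are those that occur in $A$ or $B$.

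Distinct members are coprime. Given a variable $x$ of $\mathcal P$, write $C=C^0+C^1x$ for $C\in\mathcal P$, with $C^0$ and $C^1$ free of $x$, and put
$$W=A^0B^1-A^1B^0. \tag{2}$$
A change of basis multiplies $W$ by a nonzero scalar. The degree of $W$ in each variable is at most two.

**Lemma 5.** *Let $x$ and $z$ be variables of a pencil, possibly equal.*

1. *$W\ne0$, and every factor of a member that is free of $x$ divides $W$.*
2. *All but at most three members have an irreducible factor that contains both $x$ and $z$.*

*Proof.* We may assume that $A$ contains $x$. If $W=0$, then $A^1B=B^1A$. Since $A_x$ cannot divide $A^1$, it divides $B$, which is a contradiction.

For a member $C$, let $\kappa_C$ be the product of its irreducible factors that are free of $x$. Then $\kappa_C$ divides $C^0$ and $C^1$. Computing $W$ in a basis that contains $C$ shows that $\kappa_C$ divides $W$.

The polynomials $\kappa_C$ are pairwise coprime, so at most two of them contain $z$. At most one member is free of $z$. In every other member, the factor that contains $z$ also contains $x$. ∎

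### B. Traps

Suppose that Theorem 3 fails for some $q$ and $n$ satisfying (1). Choose a counterexample for which
$$F=P_1P_2\cdots P_n$$
has the least total degree. Thus $F$ vanishes at every point over $\mathbb F_q$. We keep this counterexample until the end of Section V. For a partial assignment $a$, we write $G|_a$ for the result of substituting $a$ into $G$.

**Definition 3.** A *trap* is a triple $(R,a,\mathcal P)$, where $\mathcal P$ is a pencil, $R$ is its set of variables, and $a$ assigns values in $\mathbb F_q$ to all variables outside $R$, such that

- **T1)** $F|_a$ is a nonzero polynomial;
- **T2)** for some $x\in R$, every member $C$ that contains $x$ satisfies $C_x\mid F|_a$.

By Lemma 5, every trap also has the following property.

- **T3)** For every $z\in R$, at least $q-2$ members $C$ contain $z$ and satisfy $C_z\mid F|_a$.

The factors $C_z$ in T3) are pairwise coprime. Each $P_i|_a$ is nonzero and has degree at most one in $z$, so it is divisible by at most one of them.

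**Lemma 6.** *A trap exists. Moreover, $n\ge q\ge14$.*

*Proof.* Let $x$ be a variable of $F$. Replace each $P_i$ that contains $x$ by its coefficient of $x$, which up to sign is a smaller nonzero minor. By minimality, some assignment makes all the resulting $n$ minors nonzero. Let $a$ be its restriction to the variables other than $x$.

Then $F|_a$ is a nonzero polynomial in $x$ of degree at most $n$, and it vanishes on $\mathbb F_q$. Hence $n\ge q$, and $(\{x\},a,\langle1,x\rangle)$ is a trap. Finally, $q\le n\le\frac32q-7$ gives $q\ge14$. ∎

The next lemma is the main step.

**Lemma 7.** *Let $(R,a,\mathcal P)$ be a trap, let $x\in R$, and let $y\notin R$ be adjacent to $x$. Let $a'$ be obtained from $a$ by leaving $y$ unassigned. Then there is a pencil $\mathcal P'$ such that*

1. *either $\mathcal P'=\mathcal P$, or the set of variables of $\mathcal P'$ is $R\cup\{y\}$;*
2. *every member $C'$ of $\mathcal P'$ that contains $x$ satisfies $C'_x\mid F|_{a'}$.*

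The proof is given in Section V.

### C. Maximal Traps

Fix a trap $(R,a,\mathcal P)$ with $|R|$ as large as possible. In Lemma 7 we have $F|_{a'}\ne0$, because it specializes to $F|_a$. If $\mathcal P'$ had variable set $R\cup\{y\}$, we would obtain a larger trap. Therefore $\mathcal P'=\mathcal P$ for all choices of $x$ and $y$.

**Lemma 8.** *Let $\varphi$ be an irreducible factor of a member of $\mathcal P$. If $\varphi$ divides exactly one of $P_1|_a,\dots,P_n|_a$, then its nonzero coefficients are all equal up to sign.*

*Proof.* Let $P$ be the minor in question, and write $P|_a=\varphi\psi$. Let $I$ and $J$ be the sets of rows and columns that contain a variable of $\varphi$. No monomial of $P|_a$ contains adjacent variables, so $\psi$ has no variable in these rows or columns.

Let $x$ be a variable of $\varphi$, and let $y\notin R$ be adjacent to $x$. By Lemma 7, $\varphi$ divides $P_i|_{a'}$ for some $i$. It then divides $P_i|_a$, so this minor is $P$. It follows that $\varphi$ divides
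$$P|_{a'}-P|_a=(y-a(y))\,(\partial P/\partial y)|_a .$$
The last factor is free of $x$, because $x$ and $y$ are adjacent. Hence it is zero.

Now expand $P$ along a row of $I$ or a column of $J$. We have just shown that the entries outside $R$ contribute nothing to $P|_a$. So every monomial of $\varphi$ has exactly one variable in each row of $I$ and each column of $J$. In other words, it is a perfect matching between $I$ and $J$.

Fix a monomial $M_0$ of $\psi$. Let $P^*$ be the minor obtained from $P$ by deleting the rows $I$ and the columns $J$. For each monomial $M$ of $\varphi$, the Laplace expansion shows that the coefficient of $MM_0$ in $P|_a$ is, up to sign, the coefficient of $M_0$ in $P^*|_a$. The latter does not depend on $M$, which proves the lemma. ∎

*Proof of Theorem 3.* For each monomial $M$ that occurs in some member of $\mathcal P$, let $f_M$ be the nonzero linear functional on $\mathcal P$ that extracts the coefficient of $M$. Since $\dim\mathcal P=2$, these functionals are not all proportional. Choose $M$ and $M'$ with $f_M$ and $f_{M'}$ not proportional, and differing in as few variables as possible. Let $z$ be a variable in which they differ.

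Take $q-2$ members as in T3) for this $z$. Suppose that one of them, $C$, satisfies $f_M(C)f_{M'}(C)\ne0$, and that $C_z$ divides only one $P_i|_a$. Write $C=C_z\kappa$. Split $M=M_1M_2$ and $M'=M_1'M_2'$ according to the variables of $C_z$ and $\kappa$. Then $M_1\ne M_1'$.

If also $M_2\ne M_2'$, then the monomial $M_1'M_2$ occurs in $C$, and it is closer to each of $M$ and $M'$ than they are to each other. Its functional would then be proportional to both $f_M$ and $f_{M'}$, which is impossible. Hence $M_2=M_2'$, and Lemma 8 gives $f_M(C)=\pm f_{M'}(C)$.

Each of the equations
$$f_M=0,\qquad f_{M'}=0,\qquad f_M=f_{M'},\qquad f_M=-f_{M'}$$
is satisfied by only one member. Therefore, for at least $q-6$ of the $q-2$ members, $C_z$ divides two or more of the $P_i|_a$. Each $P_i|_a$ is divisible by at most one of these factors, so
$$n\ge(q-2)+(q-6)=2q-8>\tfrac32q-7 .$$
This contradicts (1). ∎

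## V. Proof of Lemma 7

### A. Notation

Put $Z=R\setminus\{x\}$, $K=\mathbb F_q(Z)$ and $\eta=y-a(y)$. Since $x$ and $y$ are adjacent,
$$Q_i:=P_i|_{a'}=u_i+v_ix+w_i\eta,$$
where $u_i,v_i,w_i\in\mathbb F_q[Z]$ are multi-affine. By T1), $(u_i,v_i)\ne(0,0)$. Define
$$m=q-2,\qquad \delta=n-m,\qquad \tau=q-\delta .$$
By (1) and Lemma 6,
$$2\le\delta\le \frac q2-5,\qquad \frac q2+5\le\tau\le m. \tag{3}$$

Choose $m$ members as in T3) for the variable $x$. Choose the basis $A,B$ of $\mathcal P$ so that these members are $A+\mu B$ for $\mu\in\Lambda$, where $\Lambda\subset\mathbb F_q$ and $|\Lambda|=m$. Let $\varphi_\mu=(A+\mu B)_x$. There are distinct indices $i(\mu)$ such that
$$A+\mu B=\varphi_\mu\kappa_\mu,\qquad P_{i(\mu)}|_a=\varphi_\mu\psi_\mu,$$
with nonzero $\kappa_\mu,\psi_\mu\in\mathbb F_q[Z]$. We call the indices $i(\mu)$ *marked*, and the other $\delta$ indices *unmarked*. With $\chi_\mu=w_{i(\mu)}\kappa_\mu/\psi_\mu\in K$, we have
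$$Q_{i(\mu)}=\frac{\psi_\mu}{\kappa_\mu}\,\bigl(A+\mu B+\chi_\mu\eta\bigr). \tag{4}$$

For $z\in Z$, call $\mu$ *regular for $z$* if $\varphi_\mu$ contains $z$. By Lemma 5, at most three elements of $\Lambda$ are not regular for $z$.

If $\mu$ is regular for $z$, then $\kappa_\mu$ and $\psi_\mu$ are free of $z$, so $\chi_\mu$ is a polynomial of degree at most one in $z$. For every $\mu$, the numerator of $\chi_\mu$ has degree at most two in $z$, and its denominator has degree at most one. With $W$ as in (2), the nonzero polynomial
$$H_0=W\prod_{\mu\in\Lambda}\psi_\mu$$
therefore has degree at most $5$ in each variable.

**Definition 4.** Let $L$ be a field containing $\mathbb F_q$. A vector $(\gamma_\mu)_{\mu\in\Lambda}$ over $L$ is *close* if there are $\alpha,\beta\in L$ such that $\gamma_\mu=\alpha+\mu\beta$ for at least $\tau$ values of $\mu$.

Equivalently, the vector is within Hamming distance $m-\tau$ of the two-dimensional Reed–Solomon code with evaluation set $\Lambda$.

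### B. Covering the Plane

For $b\in\mathbb F_q^Z$, we write $G(b)$ for the result of substituting $b$ into $G$. Thus $Q_i(b)$ is an affine function of $(x,\eta)$.

**Lemma 9.** *Suppose that $H_0(b)\ne0$ and that $Q_i(b)$ is not identically zero for any unmarked $i$. Then there are $\alpha_b,\beta_b\in\mathbb F_q$ such that*

1. *$\chi_\mu(b)=\alpha_b+\mu\beta_b$ for at least $\tau$ values of $\mu$;*
2. *every nonconstant element of $\Pi=\langle A(b)+\alpha_b\eta,\;B(b)+\beta_b\eta\rangle$ is a scalar multiple of some $Q_i(b)$.*

*Proof.* Since $\kappa_\mu$ divides $W$, we have $\kappa_\mu(b)\ne0$. Also, $W(b)\ne0$ says that $A(b)$ and $B(b)$ are linearly independent. By (4), the marked functions $Q_i(b)$ are therefore nonzero as well.

Each $Q_i(b)$ defines a line of $\mathrm{PG}(2,q)$, where a nonzero constant defines the line at infinity. Since $F$ vanishes everywhere, these lines together with the line at infinity cover $\mathrm{PG}(2,q)$. There are at most $n+1<\sigma(q)$ of them, so they include all lines through some point.

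Hence there is a two-dimensional space $\Pi$ of affine functions whose nonconstant elements are all multiples of functions $Q_i(b)$. Up to scalars, $\Pi$ has at least $q$ nonconstant elements, and at least $q-\delta=\tau$ of them come from marked indices. By (4), $\Pi$ contains
$$A(b)+\mu B(b)+\chi_\mu(b)\eta$$
for at least $\tau$ values of $\mu$. Any two of these span $\Pi$, so $\Pi$ has the stated form. Comparing coefficients gives the first assertion. ∎

### C. Preserving the Distance

Lemma 9 says that $(\chi_\mu)$ becomes close under every suitable assignment. We show that it is already close over $K$. Otherwise we could assign the variables one at a time without ever making it close.

**Lemma 10.** *Let $L\supset\mathbb F_q$ be a field, and let $\gamma_\mu\in L(z)$ for $\mu\in\Lambda$. Suppose that all but at most three of the $\gamma_\mu$ are polynomials of degree at most one. Suppose that each exceptional $\gamma_\mu$ has a numerator of degree at most two and a denominator of degree at most one. If $(\gamma_\mu)$ is not close over $L(z)$, then there are fewer than $q/2$ values $c\in\mathbb F_q$ at which no denominator vanishes and $(\gamma_\mu(c))$ is close over $L$.*

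*Proof.* Let $S$ be the set of such values, and suppose that $|S|\ge q/2$. Put $r=m-\tau$, so that $r\le q/2-7$ by (3). For each $c\in S$, choose an affine function $\ell_c$ of $\mu$ that agrees with $(\gamma_\mu(c))$ in at least $\tau$ positions.

At least $\tau-3\ge m/2+3$ of these positions are not exceptional, and
$$\binom{\tau-3}{2}>\frac14\binom m2 .$$
By averaging, some pair of non-exceptional positions lies in the agreement set for more than $q/8$ values of $c$. Let $\ell$ be the affine function of $\mu$ over $L[z]$ that interpolates $\gamma$ at this pair. Its values have degree at most one in $z$. Let $k$ be the number of $c\in S$ with $\ell_c=\ell|_{z=c}$. Then $k>q/8$.

Let $D=\{\mu:\gamma_\mu\ne\ell(\mu)\}$. Since $\gamma$ is not close, $|D|=r+g$ for some $g\ge1$. For $\mu\in D$, the difference $\gamma_\mu-\ell(\mu)$ has at most one zero, or at most two if $\mu$ is exceptional. On the other hand, whenever $\ell_c=\ell|_{z=c}$, at least $g$ of these differences vanish at $c$. Thus $kg\le r+g+3$, and so
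$$(k-1)g\le r+3\le \frac q2-4. \tag{5}$$

Since $k-1>q/8-1>0$, inequality (5) gives $g\le3$. So $\ell$ agrees with $\gamma$ in at least $\tau-3$ positions. For every $c\in S$, the functions $\ell_c$ and $\ell|_{z=c}$ then agree in at least $2\tau-3-m\ge2$ positions, and hence are equal. Therefore $k=|S|\ge q/2$, which contradicts (5). ∎

**Lemma 11.** *There are multi-affine polynomials $\alpha,\beta\in\mathbb F_q[Z]$ such that $\chi_\mu=\alpha+\mu\beta$ for at least $\tau$ values of $\mu$.*

*Proof.* Suppose first that $(\chi_\mu)$ is not close over $K$. For each unmarked $i$, let $h_i$ be a nonzero one of $u_i$ and $v_i$, and put
$$H_1=H_0\prod_{i\text{ unmarked}}h_i .$$
Its degree in each variable is at most $5+\delta\le q/2$.

Assign the variables of $Z$ one at a time, maintaining two conditions:

- **C1)** $H_1$ remains a nonzero polynomial;
- **C2)** $(\chi_\mu)$ is not close over the field of rational functions in the unassigned variables.

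Condition C1) keeps every $\chi_\mu$ well defined, and the degree bounds of Section V-A persist under substitution. At each step, at most $q/2$ values violate C1). By Lemma 10, fewer than $q/2$ of the other values violate C2). So a value can always be chosen. The final assignment $b$ satisfies the hypotheses of Lemma 9, yet $(\chi_\mu(b))$ is not close. This is a contradiction.

Hence there are $\alpha,\beta\in K$ with $\chi_\mu=\alpha+\mu\beta$ for at least $\tau$ values of $\mu$. For each $z\in Z$, at least two of these values are regular for $z$. Solving for $\alpha$ and $\beta$ shows that they are polynomials of degree at most one in $z$ over the field generated by the other variables. Their denominators in lowest terms are therefore free of every $z\in Z$. So $\alpha$ and $\beta$ are multi-affine polynomials. ∎

### D. Completion of the Proof

With $\alpha$ and $\beta$ as in Lemma 11, put
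$$A'=A+\alpha\eta,\qquad B'=B+\beta\eta,\qquad \mathcal P'=\langle A',B'\rangle .$$
The polynomials $A'$ and $B'$ are multi-affine and linearly independent.

To see that they are coprime, let $G$ be a common irreducible factor. If $G$ is free of $x$, it divides both $A^1$ and $B^1$, which are not both zero. If $G$ contains $x$, its coefficient of $x$ divides $A^1\ne0$. Since $A^1$ and $B^1$ are free of $y$, in either case $G|_{\eta=0}$ is nonconstant. It divides both $A$ and $B$, which is a contradiction.

Thus $\mathcal P'$ is a pencil. It equals $\mathcal P$ if $\alpha=\beta=0$, and otherwise its set of variables is $R\cup\{y\}$. This proves the first assertion of Lemma 7.

For the second assertion, let $C'=C+\gamma\eta$ be a member of $\mathcal P'$ that contains $x$, where $C\in\mathcal P$. We claim that some $Q_i$ is a $K$-multiple of $C'$. Suppose not.

Let $\mathcal I$ consist of the unmarked indices, together with $i(\mu)$ if $C$ is a scalar multiple of $A+\mu B$ for some $\mu\in\Lambda$. Then $|\mathcal I|\le\delta+1$. For each $i\in\mathcal I$, choose a nonzero $2\times2$ minor $g_i$ of
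$$\begin{bmatrix}u_i&v_i&w_i\\ C^0&C^1&\gamma\end{bmatrix}.$$
The nonzero polynomial
$$H_2=H_0\,C^1\prod_{i\in\mathcal I}g_i$$
has degree at most $5+1+2(\delta+1)\le q-2$ in each variable. Choose $b\in\mathbb F_q^Z$ with $H_2(b)\ne0$.

Since $g_i(b)\ne0$ implies that $Q_i(b)$ is not identically zero, Lemma 9 applies to $b$. Each of $\alpha_b+\mu\beta_b$ and $\alpha(b)+\mu\beta(b)$ agrees with $\chi_\mu(b)$ in at least $\tau$ positions. As $2\tau-m\ge2$, the two functions coincide. Hence $C'(b)\in\Pi$.

The function $C'(b)$ is nonconstant because $C^1(b)\ne0$. By Lemma 9, it is a scalar multiple of some $Q_i(b)$. We cannot have $i\in\mathcal I$, since $g_i(b)\ne0$. So $i=i(\mu)$, where $A+\mu B$ and $C$ are different members of $\mathcal P$. Setting $\eta=0$ in (4) shows that $C(b)$ is proportional to $A(b)+\mu B(b)$. This contradicts $W(b)\ne0$, and the claim follows.

We now have $\lambda_1Q_i=\lambda_2C'$ for some $i$ and some nonzero $\lambda_1,\lambda_2\in\mathbb F_q[Z]$. The irreducible polynomial $C'_x$ contains $x$, so it does not divide $\lambda_1$. Therefore it divides $Q_i$, and hence $F|_{a'}$. This completes the proof of Lemma 7. ∎

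## VI. Concluding Remarks

We have shown that the number of receivers is not the right bound on the field size for linear multicast. Prime fields of size $2N/3+O(1)$ suffice for all rates and all acyclic topologies. The bound $N$ can also be improved over every individual field of size at least $23$. The same conclusions hold for codes that must tolerate link failures, with $N$ counting the pairs of a sink and a failure pattern.

Two questions are not answered here. The first is the order of growth of the optimal bound. Our proof stops at the factor $2/3$, because Blokhuis' bound is attained by the projective triangle. Going further by this method would require handling covers of the plane other than the lines through a point. The second is algorithmic. Theorem 4 is an existence statement, and we have not shown that a solution over such a field can be found in polynomial time.
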